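\documentclass[11pt]{article}
\usepackage[body={16cm,230mm}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}

\title{\bf Threshold singularities of the dynamic structure factor\\
in the critical Ising and XX chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all singularities at positive frequency of the zero temperature
dynamic structure factor $S(q,\omega)$ of the order parameter in the critical
quantum Ising chain. It is real analytic except on the curves $q=mk$,
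$\omega=2m\sin(k/2)$, $m=1,2,\ldots$, and on the lines where these curves
accumulate. On the $m$-th curve it has a power singularity with exponent
$m^2/2-5/4$, whose amplitude we find in closed form.

We also solve the same problem for the XX chain in zero field, where powers
alternate with logarithms. For these two models this proves, at finite
momentum, the threshold behaviour expected from nonlinear Luttinger liquid
theory. No hypothesis on massless form factor series is needed, because we sum
the whole series into a stationary determinantal gas of rapidities.
\end{abstract}

\section{Introduction}

The Ising chain in a transverse field is the simplest lattice model with a
quantum critical point. Its spectrum and equal-time correlations have been
known for over fifty years \cite{LSM,Wu,Pfeuty}. Much less is known about the
dynamic structure factor of its order parameter, which is the quantity measured
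by neutron scattering. The order parameter is non-local in the free fermions,
and at the critical field infinitely many of them contribute at every
frequency.

We consider the Hamiltonian
\begin{equation}
H=-\frac12\sum_j\left(\sigma^x_j\sigma^x_{j+1}+h\,\sigma^z_j\right),
\qquad 0<h\le1.
\end{equation}
Let $C_h(n,t)=\langle\sigma^x_n(t)\sigma^x_0\rangle$ be the ground state
correlation on a ring, in the limit of infinite length. At the critical field
$h=1$ we omit the index and write
\begin{equation}
C(n,t)=\int_0^{2\pi}dq\int_0^\infty d\omega\,e^{i(qn-\omega t)}S(q,\omega).
\end{equation}
A priori $S$ is only a probability measure. We extend it periodically in $q$.

McCoy, Perk and Shrock \cite{MPS} related $C(n,t)$ to the Toda and
Painlev\'e~V equations and obtained long-time expansions, which were developed
further in \cite{PAY}. In 1983 M\"uller and Shrock \cite{MS} deduced from such
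expansions that the $q$-integral of $S$ has an infinite sequence of
singularities, at $\omega=0,2,4,\ldots$ in our units. They found a similar
sequence for the XX chain. To our knowledge the momentum-resolved problem, to
locate and describe all singularities of $S(q,\omega)$ itself, has remained
open. For chains of this type the function is usually computed numerically, see
for example \cite{Derzhko}.

Power singularities at the thresholds of gapless chains are the central
prediction of nonlinear Luttinger liquid theory \cite{PWA,ISG}, which rests on
an effective mobile impurity Hamiltonian. The prediction can be checked for the
density response of the Calogero--Sutherland model at rational coupling, which
is a single finite-dimensional integral \cite{Pustilnik}. For Bethe ansatz
models it was recovered by a formal summation of form factors \cite{KKMST}.

The closest earlier work is that of Kozlowski \cite{Koz}. He analysed
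rigorously the individual integrals in a massless form factor series for the
XXZ chain in a field. He found thresholds due to several excitations of equal
velocity, and gave a general formula for their exponents. As he explains, the
series itself depends on unproved hypotheses. Our exponents have the form given
by his formula. What is new here is an unconditional result for the complete
structure factor, including the absence of any other singularity.

To state it, put
\begin{equation}
\eps(k)=2\sin(k/2),\qquad v(k)=\eps'(k)=\cos(k/2),\qquad 0\le k\le2\pi.
\end{equation}
With all congruences taken modulo $2\pi$, define
\begin{equation}
\T_m=\{(q,\omega):q\equiv mk,\ \omega=m\eps(k),\ 0<k<2\pi\},\qquad
\T_\infty=\{(q,\omega):\omega>0,\ q\equiv\pm\omega\},
\end{equation}
and let $\T$ be the union of $\T_1,\T_2,\ldots$ and $\T_\infty$. A
\emph{branch} through $(q_0,\omega_0)$, $\omega_0>0$, is a pair $(m,k_0)$ with
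$mk_0\equiv q_0$ and $m\eps(k_0)=\omega_0$. For each branch we set
\begin{equation}
k(q)=k_0+\frac{q-q_0}{m},\qquad \Delta=\omega-m\eps(k(q)),\qquad
\Delta_\pm=\max(\pm\Delta,0).
\end{equation}
Powers of $\Delta_\pm$ are understood to vanish where $\Delta_\pm=0$.

We shall prove that $S$ has a density with the following two properties.

\medskip\noindent
{\bf (I)} {\it In the half-plane $\omega>0$ the function $S$ is real analytic
outside $\T$, and its singular support is exactly $\T$.}

\medskip\noindent
{\bf (II)} {\it Finitely many branches pass through any point
$(q_0,\omega_0)$ with $\omega_0>0$, and near this point
\begin{equation}
S(q,\omega)=\sum_{\rm branches}\frac{A_m(q,\omega)}{\Gamma(\mu_m+1)}\,
R_m(\Delta)+S_{\rm reg}(q,\omega),\label{main}
\end{equation}
where
\begin{equation}
\mu_m=\frac{m^2}{2}-\frac54,\qquad
R_m(\Delta)=\begin{cases}\Delta_+^{\mu_m},&m\ \text{odd},\\
\sqrt2\,\Delta_-^{\mu_m}-\Delta_+^{\mu_m},&m\ \text{even}.\end{cases}
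\label{Rm}
\end{equation}
The amplitudes $A_m$ are smooth, and on the curve $\Delta=0$
\begin{equation}
A_m=A\,\frac{2^{m-3/4}\prod_{j=1}^{m-1}j!}{\sqrt m\,(2\pi)^{(m+1)/2}}\;
\eps(k(q))^{-(6m^2-1)/4},\qquad A=2^{1/12}e^{3\zeta'(-1)}=0.6450\ldots
\label{amp}
\end{equation}
If the point is not on $\T_\infty$, then $S_{\rm reg}$ is $C^\infty$ near it.
If it is on $\T_\infty$, then for every $N$ the function $S_{\rm reg}$ is $C^N$
in some neighbourhood of it.}

\medskip
The corresponding statement (III) for the XX chain is given in section 6.

In section 2 we show that $S$ is the joint law of the momentum and the energy
of a stationary gas of rapidities. Section 3 gives an exact description of the
low energy particles of this gas. In section 4 we move all particles along one
vector field and show that only configurations with a common velocity can
produce a singularity. Their contribution is calculated in section 5. Section 6
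treats the XX chain, and section 7 lists what remains open.

\section{The form factor expansion and its critical limit}

For $h<1$ let $\eps_h(k)=(1+h^2-2h\cos k)^{1/2}$. We start from the known
expansion
\begin{equation}
C_h(n,t)=(1-h^2)^{1/4}\sum_{m\ \rm even}\frac1{m!}\int_{[0,2\pi]^m}
\prod_{j=1}^m\frac{\sqrt h\,dk_j}{2\pi\eps_h(k_j)}\,
e^{i(nk_j-t\eps_h(k_j))}\prod_{i<j}s_{ij}^2,\label{ff}
\end{equation}
where
\[
s_{ij}=\frac{2\sqrt h\,\sin((k_i-k_j)/2)}{\eps_h(k_i)+\eps_h(k_j)}.
\]
Expansions of this kind go back to \cite{MBA,VT}. The matrix elements in
(\ref{ff}) are the infinite-length limits of those proved in \cite{IST}.

The left side tends to $C(n,t)$ as $h\to1$. Indeed, by the Lieb--Robinson bound
\cite{LR}, $\sigma^x_n(t)\sigma^x_0$ is a norm limit of local observables even
in the fermions, uniformly in $h$ and in the length of the ring. By Wick's
theorem their expectations are polynomials in Fourier coefficients of bounded
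functions which are continuous in $h$ for $k\ne0$.

Each term on the right side, however, tends to zero. We therefore treat the
series as a whole. Since $C_h(0,0)=1$, its terms at $n=t=0$ define a
probability measure on finite sets of momenta.

Use Jacobi functions of modulus $\kappa=2\sqrt h/(1+h)$, with quarter periods
$\KK,\KK'$, and put $k=\pi+2\am u$, $|u|<\KK$. By Appendix A,
\begin{equation}
\eps_h=(1+h)\dn u,\qquad \frac{\sqrt h\,dk}{\eps_h}=\kappa\,du,\qquad
s_{ij}=s(u_i-u_j),\label{ell}
\end{equation}
\begin{equation}
s(u)=\sqrt h\,\sn\Bigl(\frac{u}{1+h},h\Bigr)
=\frac{\pi}{\kappa\KK}\sum_{\xi\in\frac{\pi}{\KK}(\Z+\frac12)}
\frac{e^{i\xi u}}{i\sinh(2\KK'\xi)}.\label{four}
\end{equation}
For even $m$ the identity of Palmer and Tracy \cite{PT} states that
${\rm Pf}\,[s(u_i-u_j)]=\prod_{i<j}s(u_i-u_j)$. For odd $m$ an antisymmetric
determinant vanishes. Thus for every $m$ the weight of a configuration is
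proportional to $\det[L_h(u_i-u_j)]$, where $L_h=\kappa s/(2\pi)$.

Such a measure is a determinantal point process with correlation kernel
$L_h(1+L_h)^{-1}$, since its generating functional is
\[
\E\prod_j(1+f(u_j))=\frac{\det(1+(1+f)L_h)}{\det(1+L_h)}.
\]
See \cite{Sosh} for background. The series (\ref{four}) diagonalizes $L_h$ on
$L^2(-\KK,\KK)$, so the correlation kernel is the function
\begin{equation}
\frac1{2\KK}\sum_{\xi\in\frac{\pi}{\KK}(\Z+\frac12)}
\frac{e^{i\xi u}}{1+i\sinh(2\KK'\xi)}\label{Kh}
\end{equation}
of the difference $u$ of its arguments.

As $h\to1$ we have $\KK\to\infty$ and $\KK'\to\pi/2$. The Riemann sum
(\ref{Kh}) stays bounded and converges locally uniformly to
\begin{equation}
\int\frac{d\xi}{2\pi}\frac{e^{i\xi u}}{1+i\sinh\pi\xi}=e^{u/2}\cK(u),\qquad
\cK(u)=\int\frac{d\xi}{2\pi}\frac{e^{i\xi u}}{1+\cosh\pi\xi}
=\frac{u}{\pi^2\sinh u}.\label{K}
\end{equation}
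Here we moved the contour to ${\rm Im}\,\xi=-1/2$. The factor $e^{u/2}$ drops
out of all determinants. By Hadamard's inequality, locally uniform convergence
of kernels implies convergence of the generating functionals for compactly
supported $f$, and hence weak convergence of the processes. We denote by $\PP$
the limit, the stationary determinantal process on $\R$ with kernel
$\cK(\theta-\theta')$. Its points $\theta_j$ will be called particles.

In the limit the momentum, energy and velocity of a particle are
\begin{equation}
k=4\arctan e^\theta,\qquad \eps=2\sech\theta=\frac{dk}{d\theta},\qquad
v=-\tanh\theta.
\end{equation}
Put
\begin{equation}
Q=\sum_jk_j\pmod{2\pi},\qquad \Omega=\sum_j\eps_j.
\end{equation}
Both sums converge almost surely, because $\E\Omega<\infty$ and
${\rm dist}(k,2\pi\Z)\le\pi\eps(k)/2$.

Large rapidities do not affect the limit $h\to1$. For $0\le u\le\KK$ we have
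$\am'\ge\cos\am$, and so $\pi/2-\am u\le2e^{-u}$. Therefore
${\rm dist}(k,2\pi\Z)\le4e^{-|u|}$ and
$\int_R^{\KK}\eps_h\,du\le4e^{-R}$. The density of points is bounded. Hence the
points with $|u|>R$ contribute $O(e^{-R})$ in mean to the momentum and the
energy, uniformly in $h$. We arrive at
\begin{equation}
C(n,t)=\E\,e^{i(nQ-t\Omega)}.\label{rep}
\end{equation}
In other words, \emph{$S$ is the law of $(Q,\Omega)$ under $\PP$}.

An interval of length $\ell$ is empty with probability at most
$e^{-\ell\cK(0)}$, so $S$ has no mass at $\omega=0$. As a check on (\ref{rep}),
the mean energy is $\E\Omega=2\pi\cK(0)=2/\pi$. This equals
$\langle\sigma^z\rangle$, as the first moment sum rule requires.

\section{Some properties of the rapidity gas}

For a bounded interval $\Lambda$ let $\PP_\Lambda$ be the grand canonical gas
on $\Lambda$ with weights
\begin{equation}
\frac1{m!}\prod_{j=1}^m\frac{d\theta_j}{2\pi}\prod_{i<j}w(\theta_i-\theta_j),
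\qquad w(\theta)=\tanh^2(\theta/2),\label{gas}
\end{equation}
and let $Z(|\Lambda|)$ be its partition function. This gas is familiar from
Ising field theory, where its pressure gives the short distance exponent of the
spin correlation \cite{CM,YZ}.

By Cauchy's determinant,
$\prod_{i<j}w(\theta_i-\theta_j)=\det[\sech((\theta_i-\theta_j)/2)]$. Let $L$
be convolution with $(2\pi)^{-1}\sech(\theta/2)$, a positive operator with
symbol $\sech\pi\xi$, and let $L_\Lambda$ be its restriction to $\Lambda$. Then
$\PP_\Lambda$ is determinantal with kernel
\begin{equation}
\cK_\Lambda(\theta,\theta')=L(\theta-\theta')-
\bigl\langle L(\theta-\cdot),(1+L_\Lambda)^{-1}L(\cdot-\theta')
\bigr\rangle_{L^2(\Lambda)}.
\end{equation}
When $\Lambda$ increases to a half-line or to $\R$, the resolvents converge
strongly and the kernels converge locally uniformly. This defines
$\PP_{(-\infty,s]}$. Comparison with (\ref{K}) shows that
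$\PP_{[-R,R]}\to\PP$.

Since $w\le1$, the correlation functions of all these processes satisfy
\begin{equation}
\rho_m(\theta_1,\ldots,\theta_m)\le(2\pi)^{-m}\prod_{i<j}w(\theta_i-\theta_j).
\label{rho}
\end{equation}
In particular, sums over the particles of exponentially decaying continuous
functions converge in law in the above limits.

For a function $f$ of one or two rapidities write $[f]=\sum_jf(\theta_j)$ or
$[f]=\sum_{i,j}f(\theta_i,\theta_j)$, the diagonal being included. Let $\|f\|$
be the sum of $\sup|f|$ over all unit intervals, or unit squares, with integer
corners. By (\ref{rho}) the number $N_l$ of particles in $[l,l+1]$ is at least
$m$ with probability at most $w(1)^{m(m-1)/2}$. Hence $\E e^{cN_l^2}\le C$ for
some absolute constants $c,C>0$. From $2N_lN_{l'}\le N_l^2+N_{l'}^2$ and
Jensen's inequality we get
\begin{equation}
\E_\Lambda\exp\bigl(c\,[\,|f|\,]/\|f\|\bigr)\le C,\label{mom}
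\end{equation}
uniformly in $\Lambda$ and $f$.

Next we describe the particles of low energy. The derivative
$(\log Z)'(\ell)=\cK_{[-\ell,0]}(0,0)$ has a limit as $\ell\to\infty$. Kac's
theorem \cite{Kac} on $Z(\ell)=\det(1+L_{[0,\ell]})$ identifies it as
\begin{equation}
\lim_{\ell\to\infty}\frac{\log Z(\ell)}{\ell}
=\int\frac{d\xi}{2\pi}\log(1+\sech\pi\xi)=\frac18.
\end{equation}
Let $\nu_R$ be the measure (\ref{gas}) on finite subsets of $[-R,\infty)$,
divided by $Z(R)$. Its restriction to the configurations contained in
$(-\infty,s]$ is
\[
\frac{Z(R+s)}{Z(R)}\,\PP_{[-R,s]}\ \longrightarrow\ e^{s/8}\,\PP_{(-\infty,s]},
\qquad R\to\infty.
\]
These limits are consistent in $s$. They define a measure $\nu$ on
configurations bounded from above, and translating a set of configurations by
$s$ multiplies its measure by $e^{s/8}$. In particular the empty configuration
has measure zero.

We describe such a configuration by its size $x=\sum_je^{\theta_j}$ and its
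shape $p=(p_j)$, where $p_j=e^{\theta_j}/x$ in decreasing order. A translation
rescales $x$ and fixes $p$. Moreover $\nu\{x\le1\}\le1$. It follows that
\begin{equation}
\nu=x^{-7/8}dx\;\Pi_0(dp)
\end{equation}
for a finite non-zero measure $\Pi_0$. We shall need nothing about the shapes
except $p_j\ge0$ and $\sum p_j=1$.

Fix a compact interval $I$. A configuration on $\R$ consists of a left cloud,
of particles $\theta_1,\ldots,\theta_m$ in $I$, and of a right cloud. Let
$(x,p)$ describe the left cloud and $(y,p')$ the mirror image of the right
cloud. Let $G\le1$ be the product of $w$ over all pairs of particles from
different groups.

By (\ref{gas}), $\PP_{[-R,R]}$ equals $Z(R)^2G/Z(2R)$ times the product of the
weight (\ref{gas}) on $I$ and of two copies of $\nu_R$, restricted to the two
sides of $I$. The sequences $(e^{\theta_j})$ of the clouds converge in law in
$\ell^1$, and $G$ is continuous and positive almost everywhere. Comparing total
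masses, we see that $Z(R)^2/Z(2R)$ tends to a finite positive limit $c_0$.

Put $\Pi=\sqrt{c_0}\,\Pi_0$, which does not depend on $I$ or $m$. For small
$x,y$ the clouds lie outside $I$ automatically. On this set we have proved the
exact formula
\begin{equation}
d\PP=\frac{G}{m!}\prod_{i=1}^m\frac{d\theta_i}{2\pi}
\prod_{i<j}w(\theta_i-\theta_j)\;(xy)^{-7/8}dx\,dy\;\Pi(dp)\,\Pi(dp').
\label{prod}
\end{equation}
With $g(z)=(1-z)^2/(1+z)^2$ we have
\begin{equation}
G=\prod_{i,j}g(xp_je^{-\theta_i})\,g(yp'_je^{\theta_i})
\prod_{j,l}g(xyp_jp'_l),
\end{equation}
\begin{equation}
Q\equiv\sum_{i=1}^mk_i+q_p(x)-q_{p'}(y),\qquad
\Omega=\sum_{i=1}^m\eps(k_i)+e_p(x)+e_{p'}(y),\label{QO}
\end{equation}
where
\[
q_p(x)=4\sum_j\arctan(p_jx),\qquad e_p(x)=\sum_j\frac{4p_jx}{1+p_j^2x^2}.
\]
Because $\sum p_j=\sum p'_j=1$, these functions are holomorphic and bounded for
small complex $x,y$ and for $\theta_i$ near $I$, uniformly in the shapes. Also
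$G=1$ at $x=y=0$, and both $q_p(x)$ and $e_p(x)$ are $4x+O(x^3)$.

\section{Regularity away from the thresholds}

Fix $Y_0=(q_0,\omega_0)$ with $\omega_0>0$. We write $Y=(Q,\Omega)$ when a real
representative of $Q$ has been chosen. For real $a,b$ with $a^2+b^2=1$, and for
$0<k<2\pi$, put
\begin{equation}
D=\sum_j\eps_j(a-bv_j)^2,\qquad D^{(k)}=\sum_j\eps_j(v_j-v(k))^2.
\end{equation}
All estimates below are uniform in $(a,b)$.

We first check that finitely many branches pass through $Y_0$. For a branch
$(m,k)$ the number $r=m\min(k,2\pi-k)$ satisfies $r\equiv\pm q_0$ and
$\omega_0\le r\le\pi\omega_0/2$, so it takes finitely many values. For given
$r$ the equation $\omega_0=2m\sin(r/2m)$ has at most one solution $m\ge r/\pi$,
since its right side increases with $m$. Note also that distinct branches have
distinct $k$, because $m=\omega_0/\eps(k)$.

\subsection*{Configurations with small $D$}

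Suppose that $\Omega\ge\omega_0/2$ and $D\le2d$, with $d$ small. Let
\begin{equation}
J=\{k\in[0,2\pi]:\ |a-bv(k)|\le d^{1/4}\}.
\end{equation}
The particles with momenta outside $J$ have total energy at most $2d^{1/2}$.
They contribute $O(d^{1/2})$ to $Q$ modulo $2\pi$. In particular $J$ is not
empty. This forces $|b|\ge1/2$, so $J$ is an interval of length $O(d^{1/8})$.

Consider a sequence of such configurations and vectors $(a,b)$, with $d\to0$
and $Y\to Y_0$. Along a subsequence $J$ shrinks to a point $k_*$. There are two
cases.
\begin{itemize}
\item[(a)] $k_*=0$ or $2\pi$. Then $Q\equiv\pm\Omega+o(1)$, and so
$Y_0\in\T_\infty$.
\item[(b)] $0<k_*<2\pi$. Then the number of particles in $J$ is bounded, and we
may assume it is a constant $m$. Hence $(m,k_*)$ is a branch through $Y_0$, and
$D^{(k_*)}\to0$.
\end{itemize}

\subsection*{A vector field}

Choose a smooth function $0\le\chi\le1$ which is supported in $(-1,1)$ and
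equals $1$ near $0$. For $R\ge1$ put
\begin{equation}
V(\theta)=\chi(\theta/R)(a+b\tanh\theta),\qquad
X=\sum_jV(\theta_j)\frac{\partial}{\partial\theta_j}.
\end{equation}
Since $dk/d\theta=\eps$ and $d\eps/d\theta=\eps v$, we have
\begin{equation}
X(aQ-b\Omega)=D_R:=\sum_j\chi(\theta_j/R)\,\eps_j(a-bv_j)^2.\label{XD}
\end{equation}
The mean of $D-D_R$ tends to zero as $R\to\infty$. Write $\E_R$ for the
expectation under $\PP_{[-R,R]}$. As $(\log w)'=2/\sinh\theta$, integration by
parts in (\ref{gas}) gives
\begin{equation}
\E_R\bigl(XF+[B]F\bigr)=0,\qquad
B(\theta,\theta')=\frac{V(\theta)-V(\theta')}{\sinh(\theta-\theta')},\quad
B(\theta,\theta)=V'(\theta).\label{ibp}
\end{equation}
The norms $\|V^{(j)}\|$, $j\ge1$, are bounded uniformly in $R$. The same then
holds for $B$ and all its derivatives, because
\[
B(\theta,\theta')=\frac{\theta-\theta'}{\sinh(\theta-\theta')}
\int_0^1V'(\theta'+s(\theta-\theta'))\,ds.
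\]
By (\ref{mom}) the variables $X^j[B]$, $X^{j+1}Q$, $X^j\Omega$, $X^jD_R$ and
$X^jD^{(k)}$, $j\ge0$, have all moments bounded uniformly in $R$.

\subsection*{Analyticity outside $\T$}

We use the criterion of Bros and Iagolnitzer \cite{Sj,Folland}. A tempered
distribution $u$ on $\R^2$ is real analytic near $Y_0$ if, for some $c>0$,
\begin{equation}
\int e^{i\lambda\,e\cdot Y-\lambda(Y-Y')^2}u(dY)=O(e^{-c\lambda}),\qquad
\lambda\to+\infty,\label{FBI}
\end{equation}
uniformly for unit vectors $e$ and for $Y'$ near $Y_0$. For $u=S$ and
$e=(a,-b)$ the left side is the limit as $R\to\infty$ of
\begin{equation}
\E_R\sum e^{\lambda\Phi},\qquad \Phi=i(aQ-b\Omega)-(Y-Y')^2,\label{FBIR}
\end{equation}
where the sum runs over the real representatives of $Q$.

In each term of (\ref{gas}) the integrand is holomorphic for
$|{\rm Im}\,\theta_j|<\pi/2$. We move every $\theta_j$ to
$\theta_j+i\tau V(\theta_j)$, with a small fixed $\tau>0$. The end points
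$\pm R$ do not move. Since $|\sinh(\theta+is)|\ge|\sinh\theta|$, the modulus of
the weight, with the Jacobian included, grows at most by the factor
$\exp(\tau[\,|B|\,])$.

Let $\delta Y$ be the change of $Y$. From $\sum\eps_jV(\theta_j)^2\le D_R$ and
the Cauchy--Schwarz inequality,
\[
\delta Y=i\tau XY+O(\tau^2D_R),\qquad |\delta Y|^2\le C\tau^2\Omega D_R.
\]
Put $\rho=|Y-Y'|$. We have $D_R\le2\Omega$, and either $\Omega\le2\omega_0$ or
$\Omega\le3\rho$. Hence $\Omega D_R\le C(D_R+\rho^2)$. By (\ref{XD}), on the
new contour
\[
{\rm Re}\,\Phi\le-\tau D_R+C\tau^2D_R-\tfrac12\rho^2+3|\delta Y|^2
\le-\tfrac12\tau D_R-\tfrac14\rho^2
\]
if $\tau$ is small. We now apply the Cauchy--Schwarz inequality and (\ref{mom})
to (\ref{FBIR}), and let $R\to\infty$. The left side of (\ref{FBI}) is then
bounded by
\[
C\Bigl(\E\Bigl(\sum e^{-\lambda(\tau D/2+\rho^2/4)}\Bigr)^2\Bigr)^{1/2}.
\]
If $Y_0\notin\T$, neither (a) nor (b) can occur. Thus $D+\rho^2$ has a positive
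lower bound, valid for all configurations and all $Y'$ near $Y_0$. This gives
(\ref{FBI}), and the first half of (I) is proved.

\subsection*{Separation of the singular part}

Now let $Y_0$ be arbitrary. Choose a smooth function $0\le\phi\le1$ with
$\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$. For the branches
$(m,k)$ through $Y_0$ put
\begin{equation}
F_k=1-\phi(D^{(k)}/\delta),\qquad F_{\rm reg}=1-\sum_{\rm branches}F_k.
\end{equation}
Here $\delta>0$ is small and fixed. Since
$D^{(k)}+D^{(k')}\ge\Omega(v(k)-v(k'))^2/2$, the $F_k$ have disjoint supports
on the set $\Omega\ge\omega_0/2$. Let $S_k$ and $S_0$ be the images of the
measures $F_k\,d\PP$ and $F_{\rm reg}\,d\PP$ under $(Q,\Omega)$, so that
$S=S_0+\sum S_k$. We show that $S_0$ has the regularity claimed for
$S_{\rm reg}$ in (II).

Let $\psi$ be a smooth cut-off supported in a small neighbourhood $U$ of $Y_0$.
The Fourier transform of $\psi S_0$ is
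$\E\bigl(\psi(Y)F_{\rm reg}\,e^{i\lambda(aQ-b\Omega)}\bigr)$. We split it by
inserting $\phi(D/d)$ and $1-\phi(D/d)$, where $d=\lambda^{-1/3}$.

If $F$ vanishes for $D_R\le d$, then (\ref{XD}) and (\ref{ibp}) give
\[
\E_R\bigl(Fe^{i\lambda(aQ-b\Omega)}\bigr)=\frac i\lambda\,
\E_R\Bigl(e^{i\lambda(aQ-b\Omega)}\,(X+[B])\frac{F}{D_R}\Bigr).
\]
Start from $F=\psi F_{\rm reg}\phi(D_R/d)$ and apply this $N$ times. The result
is bounded by $\lambda^{-N}d^{-2N}$ times a polynomial in variables whose
moments are bounded uniformly in $R$. Letting $R\to\infty$ we obtain
\begin{equation}
\bigl|\E\bigl(\psi F_{\rm reg}\,\phi(D/d)\,e^{i\lambda(aQ-b\Omega)}\bigr)\bigr|
\le C_N(\lambda d^2)^{-N}.\label{nonst}
\end{equation}
So the first part decays faster than any power of $\lambda$.

The second part comes from the event
\begin{equation}
Y\in U,\qquad F_{\rm reg}\ne0,\qquad D\le2d.\label{event}
\end{equation}
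Along a sequence of such configurations case (b) is impossible, because
$D^{(k_*)}\to0$ forces $F_{\rm reg}=0$. If $Y_0\notin\T_\infty$, case (a) is
impossible too. The event is then empty for small $U$ and $d$, and $S_0$ is
$C^\infty$ near $Y_0$.

If $Y_0\in\T_\infty$, fix an integer $M$. As only case (a) can occur, for small
$U$ and $d$ the event (\ref{event}) is empty unless $\eps\le\omega_0/(8M)$
throughout $J$. On this event the particles in $J$ have total energy at least
$\omega_0/4$. Therefore the sum of $\eps_{j_1}\cdots\eps_{j_M}$ over ordered
$M$-tuples of distinct particles in $J$ is at least $(\omega_0/8)^M$.

By (\ref{rho}) and $\eps\,d\theta=dk$, the mean of that sum is at most
$(|J|/2\pi)^M$. So the event has probability $O(d^{M/8})=O(\lambda^{-M/24})$.
If $M>24(N+2)$, it follows that $\psi S_0$ is $C^N$, as required.

\section{Calculation of the threshold singularities}

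We first find the total mass $|\Pi|$ of $\Pi$ from $C(n,0)=\E e^{inQ}$. Take
$(a,b)=(1,0)$, so that $D=\Omega$, and take $d$ small and fixed. For integer
$n$ no cut-off in $Q$ is needed. The proof of (\ref{nonst}) shows that
$\E(\phi(\Omega/d)e^{inQ})$ decays faster than any power of $n$.

The remaining part is given by (\ref{prod}) with $m=0$. We change variables to
$q_p(x)$ and $q_{p'}(y)$ and use Erd\'elyi's lemma \cite{Erd}: for $\alpha>0$
and smooth compactly supported $f$,
\begin{equation}
\int_0^\infty x^{\alpha-1}f(x)e^{-itx}dx\sim
\sum_{j\ge0}\frac{f^{(j)}(0)}{j!}\,\Gamma(\alpha+j)\,(it)^{-\alpha-j},
\qquad t\to\pm\infty.\label{erd}
\end{equation}
This gives $C(n,0)\sim|\Pi|^2\Gamma(1/8)^2(4n)^{-1/4}$. It is known
\cite{Wu,Pfeuty} that $C(n,0)\sim An^{-1/4}$, with $A$ as in (\ref{amp}). The
exponents agree, and
\begin{equation}
|\Pi|^2\,\Gamma(1/8)^2\,4^{-1/4}=A.\label{norm}
\end{equation}

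Now fix a branch $(m,k_0)$ and take $q_0=mk_0$. Let $I$ be a short interval
centred at the rapidity of $k_0$. Outside $I$ and near its ends, $|v-v(k_0)|$
is bounded below. Hence, for small $\delta$, a configuration in the support of
$F_{k_0}$ has no particle near the ends of $I$, and its energy outside $I$ is
$O(\delta)$. In particular $x,y=O(\delta)$. If $\Omega$ is also close to
$\omega_0$, then $I$ contains exactly $m$ particles.

Let $\psi$ be a cut-off of small support which equals $1$ near $Y_0$. Then
$\psi S_{k_0}$ can be calculated from (\ref{prod}). The factor $\psi F_{k_0}$
is a smooth compactly supported function of $\theta_i$ and $x,y\ge0$, with
derivatives bounded uniformly in the shapes.

Write $k_i=\bar k+z_i$ with $\sum z_i=0$. Then
$\prod dk_i=m^{-1/2}\,dQ\,dz$, where $dz$ is Euclidean measure on this
hyperplane. The condition $Q=q$ in (\ref{QO}) fixes
\[
\bar k=\bigl(q-q_p(x)+q_{p'}(y)\bigr)/m.
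\]
From now on $\eps$ and $v$ without arguments are taken at $k(q)=q/m$. The
difference $\Delta=\Omega-m\eps$ is the sum of the two terms
\begin{align}
\sum_i\eps(\bar k+z_i)-m\eps(\bar k)&=-\tfrac18\eps(\bar k)|z|^2+O(|z|^3),
\label{hard}\\
m\eps(\bar k)-m\eps+e_p(x)+e_{p'}(y)&=4(1-v)x+4(1+v)y+O(x^2+y^2).\label{soft}
\end{align}

By the Morse lemma with parameter $\bar k$, the term (\ref{hard}) equals
$-|\tilde z|^2$ in new coordinates $\tilde z$. By Taylor's formula and $|v|<1$,
the term (\ref{soft}) equals $xf_1+yf_2$ with smooth positive $f_1,f_2$. The
map $\tilde x=xf_1$, $\tilde y=yf_2$ is a local diffeomorphism which preserves
the quadrant, with bounds uniform in the shapes. We take $I$ and $\delta$ so
small that both changes of variables are valid on the support.

After these changes we integrate over the shapes and find
\begin{equation}
\int e^{-it\Delta}\psi S_{k_0}\,d\omega=
\int_{\tilde x,\tilde y>0}(\tilde x\tilde y)^{-7/8}
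f(q,\tilde x,\tilde y,\tilde z)\,
e^{-it(\tilde x+\tilde y-|\tilde z|^2)}\,d\tilde x\,d\tilde y\,d\tilde z,
\label{osc}
\end{equation}
with $f$ smooth and compactly supported. Because of the factor
$\prod w(\theta_i-\theta_j)$, the function $f$ vanishes to order $m(m-1)$ on
$\tilde z=0$.

Apply (\ref{erd}) in $\tilde x,\tilde y$ and stationary phase \cite{Hor} in the
$m-1$ variables $\tilde z$. A Taylor monomial
$\tilde x^j\tilde y^l\tilde z^\gamma$ of $f$ contributes a multiple of
$(it)^{-1/4-j-l}(-it)^{-(|\gamma|+m-1)/2}$, and contributes nothing if
$|\gamma|$ is odd. Thus (\ref{osc}) has the expansion
\begin{equation}
(it)^{-\alpha}(-it)^{-\beta}\sum_{j\ge0}a_j(q)(it)^{-j},\qquad
\alpha=\frac14,\quad\beta=\frac{m^2-1}{2},\qquad t\to\pm\infty,\label{expn}
\end{equation}
which may be differentiated in $q$ any number of times.

We invert the Fourier transform term by term. Put $\mu=\alpha+\beta-1$. For
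$t\ne0$ the transform of $\Delta_\pm^\mu/\Gamma(\mu+1)$ is
$(\pm it)^{-\mu-1}$. So for $\mu\notin\Z$ the function
\begin{equation}
R_{\alpha,\beta}(\Delta)=
\frac{\sin(\pi\alpha)\Delta_+^\mu+\sin(\pi\beta)\Delta_-^\mu}
{\Gamma(\mu+1)\sin\pi(\alpha+\beta)}\label{Rab}
\end{equation}
has transform $(it)^{-\alpha}(-it)^{-\beta}$. Also
$R_{\alpha+1,\beta}=\Delta R_{\alpha,\beta}/(\mu+1)$. By Borel's lemma there is
a smooth $A_m(q,\omega)$ whose Taylor series in $\Delta$ is
\[
\sum_{j\ge0}\frac{a_j(q)\,\Delta^j}{(\mu+1)\cdots(\mu+j)}.
\]
Then $S_{k_0}-A_mR_{\alpha,\beta}$ is $C^\infty$ near $Y_0$.

For odd $m$ the number $\beta$ is an even integer. For even $m$ we have
$\sin\pi\beta=-1$ and $\sin\pi(\alpha+\beta)=-1/\sqrt2$. In both cases
$R_{\alpha,\beta}=R_m/\Gamma(\mu_m+1)$, with $R_m$ given by (\ref{Rm}).

It remains to calculate $a_0(q)$. To leading order $d\theta_i=dk_i/\eps$ and
$w(\theta_i-\theta_j)=(z_i-z_j)^2/(2\eps)^2$, while $G=\psi=F_{k_0}=1$. By
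(\ref{soft}) and (\ref{norm}) the two clouds contribute
\begin{equation}
\frac{|\Pi|^2\,\Gamma(1/8)^2}{\bigl(4it(1-v)\bigr)^{1/8}\bigl(4it(1+v)\bigr)^{1/8}}
=A\,(2/\eps)^{1/4}(it)^{-1/4}.\label{clouds}
\end{equation}
By (\ref{hard}) the particles in $I$ contribute
\[
\frac{(2\pi\eps)^{-m}(2\eps)^{-m(m-1)}}{m!\,\sqrt m}
\int_{\sum z_i=0}\prod_{i<j}(z_i-z_j)^2\,e^{-c|z|^2/2}dz,\qquad
c=-\frac{it\eps}{4}.
\]
The Gaussian integral, understood by continuation from $c>0$, equals
$(2\pi)^{(m-1)/2}c^{-(m^2-1)/2}\prod_{j=1}^mj!$ \cite{Mehta}. Multiplying the
two contributions gives (\ref{amp}). Together with section 4 this proves (II),
and it shows that $S$ has a density.

Distinct branches through $Y_0$ have distinct slopes $v(k)$. So each of them
contains points arbitrarily close to $Y_0$ which lie on none of the others.
There only one term of the sum in (\ref{main}) is singular, and its amplitude
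is not zero. Taking $N$ large, we see that every $\T_m$ lies in the singular
support. The singular support is closed, and $\T_\infty$ lies in the closure of
$\bigcup_m\T_m$, as one sees from $k=\omega/m$ and $k=2\pi-\omega/m$. This
completes the proof of (I).

The lower edge deserves a comment. By subadditivity of $|\sin|$, the measure
$S$ vanishes below $\T_1$, and all other parts of $\T$ lie strictly above
$\T_1$. So $S_{\rm reg}$ vanishes to infinite order on $\T_1$. For $0<q<2\pi$
and $\Delta=\omega-\eps(q)\to0^+$ we obtain
\begin{equation}
S(q,\omega)=\frac{2^{1/4}A}{2\pi\,\Gamma(1/4)}\;\eps(q)^{-5/4}\,
\Delta^{-3/4}\bigl(1+O(\Delta)\bigr).
\end{equation}
The exponent differs from the value $-7/8$ of the conformal scaling limit. The
highest points of the curves $\T_m$ are at $\omega=2m$, which are the
frequencies found by M\"uller and Shrock.

\section{The XX chain}

Let $C_{XX}(n,t)$ and $S_{XX}(q,\omega)$ be the $\sigma^x$ correlation and
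structure factor of
\begin{equation}
H_{XX}=-\frac12\sum_j\left(\sigma^x_j\sigma^x_{j+1}+
\sigma^y_j\sigma^y_{j+1}\right).
\end{equation}
Reversing the sign of $H_{XX}$ shifts $q$ by $\pi$. A branch through
$(q_0,\omega_0)$ is now a triple $(m,k_0,j)$, with $j\in\{0,1\}$, such that
\[
q_0\equiv\tfrac12mk_0+\pi j,\qquad \omega_0=m\eps(k_0).
\]
We put $\Delta=\omega-m\eps(k_0+2(q-q_0)/m)$. The sets $\T$ and $\T_\infty$ are
replaced by their preimages under $(q,\omega)\mapsto(2q,\omega)$.

\medskip\noindent
{\bf (III)} {\it With these conventions, statements {\rm(I)} and {\rm(II)} hold
for $S_{XX}$ with the following change. The singular term of a branch is a
smooth function, non-zero on the branch, multiplied by}
\begin{equation}
\Delta_+^{(m^2-3)/4}\quad(m\ \text{odd}),\qquad\qquad
\Delta^{m^2/4-1+j}\log|\Delta|\quad(m\ \text{even}).\label{XX}
\end{equation}

We use the known factorization into two critical Ising chains \cite{PC,MPS,MS},
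which in our units reads
\begin{equation}
C_{XX}(n,t)=C(\lfloor n/2\rfloor,t)\,C(\lceil n/2\rceil,t).
\end{equation}
Take two independent copies of $\PP$, with totals $(Q_1,\Omega_1)$ and
$(Q_2,\Omega_2)$. Put $Q=Q_1+Q_2$ and $\Omega=\Omega_1+\Omega_2$. Then
(\ref{rep}) and the symmetry between the copies give
\begin{equation}
C_{XX}(n,t)=\E\sum_{j=0,1}W_j\,e^{in(Q/2+\pi j)-it\Omega},\qquad
W_j=\cos^2\Bigl(\frac{Q_1-Q_2}{4}+\frac{\pi j}{2}\Bigr).
\end{equation}
Indeed, $W_0+W_1=1$ and $W_0-W_1=\cos((Q_1-Q_2)/2)$. Thus $2q$ runs over the
real representatives of $Q$, and each of them carries the weight
$W=\cos^2((Q_1-q)/2)$.

Section 4 applies to the union of the two gases, with $X$, $[B]$, $D$ and
$D^{(k)}$ summed over both. Three points have to be checked.
\begin{itemize}
\item The correlation functions of the union are at most $\pi^{-m}$. This
suffices for the estimate of the event (\ref{event}).
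\item The weight $W$ is a smooth function of $Q_1$ and $q$ with bounded
derivatives. So it may be included in (\ref{nonst}).
\item On the deformed contour $|W|\le e^{C\tau\Omega}$. This factor is absorbed
by $e^{-\lambda\rho^2/4}$.
\end{itemize}
We conclude that $S_{XX}$ is analytic outside the stated set, and that the
regular part has the stated smoothness.

In section 5 we now use (\ref{prod}) for each copy. The $m$ particles in $I$
split as $m=m_1+m_2$, and the factors $w$ act only within a copy. There are
four clouds, each entering (\ref{soft}) with a positive linear coefficient. A
given splitting therefore contributes an expansion (\ref{expn}) with
\begin{equation}
\alpha=\frac12,\qquad
\beta=\frac{m_1^2+m_2^2-1}{2}=\frac{m^2+(m_1-m_2)^2-2}{4}.
\end{equation}
Its leading coefficient is a positive multiple of
\begin{equation}
\cos^2\Bigl(\frac{(m_1-m_2)k}{4}+\frac{\pi j}{2}\Bigr).\label{W0}
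\end{equation}
For fixed $m$ the values of $\beta$ differ by integers. So the sum over
splittings is again of the form (\ref{expn}), and we only need its first
non-zero term.

For odd $m$ this term comes from $|m_1-m_2|=1$, where (\ref{W0}) is positive
for $0<k<2\pi$. Then $\beta=(m^2-1)/4$ is an integer, and (\ref{Rab}) gives the
first formula in (\ref{XX}).

For even $m$ and $j=0$ it comes from $m_1=m_2$, where (\ref{W0}) equals $1$.
Then $\beta=m^2/4-1/2$.

For even $m$ and $j=1$ the factor (\ref{W0}) vanishes at $m_1=m_2$. For this
splitting $Q_1-Q_2=\ell(z)$ up to terms of first order in the sizes of the
clouds. Here $\ell(z)\not\equiv0$ is the sum of the $z_i$ in the first copy
minus their sum in the second. Each power of $z$ costs $|t|^{-1/2}$, and each
power of a size costs $|t|^{-1}$. So $W$ may be replaced by $\ell(z)^2/16$ to
leading order. This raises $\beta$ to $m^2/4+1/2$, with a positive coefficient.
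The splittings with $|m_1-m_2|=2$ have the same $\beta$, and for them
(\ref{W0}) equals $\sin^2(k/2)>0$. Hence there is no cancellation.

In both even cases $\mu=\alpha+\beta-1=m^2/4-1+j$ is a non-negative integer.
The function with transform $(it)^{-1/2}(-it)^{-\beta}$ for $t\ne0$ is then
\[
R_{1/2,\beta}(\Delta)=\frac{(-1)^{\mu+1}}{\pi\,\mu!}\,\Delta^\mu\log|\Delta|.
\]
Further powers of $1/t$ give further powers of $\Delta$. Borel's lemma and the
argument for the singular support apply as before, and (III) is proved.

Only two kinds of threshold are divergent. The first is the lower edge. For
$m=1$ there are two splittings and a factor $2$ from $dQ=2\,dq$, and
(\ref{clouds}) appears squared. For $q\notin\pi\Z$ and
$\Delta=\omega-2|\sin q|\to0^+$ this gives
\begin{equation}
S_{XX}(q,\omega)=\frac{A^2\cos^2(q/2)}{(\pi|\sin q|)^{3/2}}\,
\Delta^{-1/2}\bigl(1+O(\Delta)\bigr).
\end{equation}
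The second is the curve $\omega=4|\sin(q/2)|$, on which $S_{XX}$ diverges
logarithmically from both sides.

\section{Conclusions and outlook}

We have found the position and the form of every singularity at $\omega>0$ of
the dynamic structure factors of the critical Ising chain and of the XX chain
in zero field. For the Ising chain this also covers the $\sigma^y$ structure
factor, which equals $\omega^2S$ because $\dot\sigma^x=\sigma^y$ at $h=1$.

The exponents have a simple origin. Each cloud of low energy particles adds the
pressure $1/8$ of the rapidity gas. The particles of finite energy add the
exponent of a Gaussian Vandermonde integral. This matches the formula
$\frac12\sum_rn_r^2-\frac32+\delta_++\delta_-$ of \cite{Koz}, where $n_r$ counts
the excitations of type $r$, if the low energy exponents $\delta_\pm$ are taken
to be $1/8$ for the Ising chain and $1/4$ for the XX chain.

Our results do not cover the XX chain in a non-zero field or the interacting
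XXZ chain. For the former, and for impenetrable bosons, the form factors define
a gas with two kinds of charge. We expect section 4 to carry over once analogues
of (\ref{mom}) and (\ref{prod}) are established. Our estimates are also not
uniform as $\omega\to0$. The crossover to the conformal exponent there should
depend on the measure $\Pi$ itself, and not only on its total mass.

\appendix
\section{Elliptic formulae}

We derive (\ref{ell}) and (\ref{four}) from standard identities \cite{WW}. For
$k=\pi+2\am u$ we have $\eps_h^2=(1+h)^2-4h\sn^2u$ and $dk=2\dn u\,du$. This
gives the first two formulae in (\ref{ell}).

Put $u_i=r+s$, $u_j=r-s$ and $N=1-\kappa^2\sn^2r\,\sn^2s$. The addition
theorems give
\[
\sin(\am u_i-\am u_j)=\frac{2\dn r\,\sn s\,\cn s}{N},\qquad
\dn u_i+\dn u_j=\frac{2\dn r\,\dn s}{N}.
\]
Since $\kappa'=(1-h)/(1+h)$, Landen's transformation yields
\[
s_{ij}=\kappa\,\frac{\sn s\,\cn s}{\dn s}
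=\sqrt h\,\sn\Bigl(\frac{2s}{1+h},h\Bigr).
\]
The quarter periods for the modulus $h$ are $\KK_h=\KK/(1+h)$ and
$\KK_h'=2\KK'/(1+h)$. Substituting them into
\[
\sn(z,h)=\frac{\pi}{h\KK_h}\sum_{l\ge0}
\frac{\sin\bigl((l+\frac12)\pi z/\KK_h\bigr)}
{\sinh\bigl((l+\frac12)\pi\KK_h'/\KK_h\bigr)}
\]
gives (\ref{four}). As a check, Jacobi's product for the complementary modulus
shows that
\[
\det(1+L_h)=\prod_{l\ge0}\coth^2\bigl((2l+1)\pi\KK'/\KK\bigr)=(1-h^2)^{-1/4},
\]
in agreement with the normalization of (\ref{ff}).

\end{document}
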